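\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin = 1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\title{Twisted ladders and cycles with all diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The M\"obius ladder $M_\ell$ is the cycle of length $2\ell$ together with its $\ell$ diagonals. In 1975, Erd\H{o}s asked how many edges force an $n$-vertex graph to contain a cycle with all diagonals. Brada\v{c}, Methuku and Sudakov showed that $O(n^{3/2})$ edges suffice when the length of the cycle may grow with $n$. We show that the length can be fixed in advance: $\ex(n,M_\ell)=\Theta(n^{3/2})$ for every sufficiently large odd $\ell$. More generally, the same bound holds for any network of long ladders, each of which may be twisted or not. Part of the proof resembles the idea of combining reflections with relocations, which Conlon and Lee introduced to study dominating graphs.
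\end{abstract}

\section{Introduction}

The \emph{extremal number} $\ex(n,H)$ is the maximum number of edges in an $n$-vertex graph with no copy of $H$. A \emph{diagonal} of the cycle $C_{2\ell}$ is a chord between two opposite vertices, and adding all $\ell$ diagonals produces the \emph{M\"obius ladder} $M_\ell$. When $\ell$ is even, $M_\ell$ is not bipartite and its extremal number is quadratic. This paper is about the other case: what is the order of $\ex(n,M_\ell)$ when $\ell$ is odd?

The question goes back to Erd\H{o}s~\cite{E75}, who asked how many edges force a cycle with all diagonals and noted that $O(n^{5/3})$ are enough, because $M_3=K_{3,3}$. Since every $M_\ell$ contains a $4$-cycle, the constructions in~\cite{B66,ERS66} show that $\Omega(n^{3/2})$ edges are needed. Almost fifty years later, Brada\v{c}, Methuku and Sudakov~\cite{BMS24} proved that $O(n^{3/2})$ edges force a copy of $M_\ell$ for \emph{some} $\ell$. Their argument passes through expanders, so the length it produces is neither prescribed nor bounded. For a fixed odd $\ell\geq 5$, the general theorem of F\"uredi~\cite{F91} and Alon, Krivelevich and Sudakov~\cite{AKS03} gives $\ex(n,M_\ell)=O(n^{5/3})$, which a result of Sudakov and Tomon~\cite{ST20} improves to $o(n^{5/3})$. To our knowledge, the bound $O(n^{3/2})$ was not known for any single M\"obius ladder. We prove it for all but finitely many of the bipartite ones.

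\begin{theorem}\label{thm:mobius}
There exists $\ell_0$ such that $\ex(n,M_\ell)=\Theta(n^{3/2})$ for every odd $\ell\geq \ell_0$.
\end{theorem}

Ladders without a twist are better understood. Gao, Janzer, Liu and Xu~\cite{GJLX} showed that the prism $C_{2\ell}\,\square\, K_2$ has extremal number $\Theta(n^{3/2})$ for every $\ell\geq 4$. Related results on grids, products of trees and other cubic graphs can be found in~\cite{BJST23,J23,WY26}. A prism is made of two mirror-image halves glued along a pair of rungs, which makes it accessible to the Cauchy--Schwarz inequality. A closed ladder with an odd number of rungs cannot be halved in this way.

Our main result treats both kinds of ladder at once. Given a graph $F$, let $\Lambda(F)$ be the bipartite graph with vertices $a_x$ and $b_x$ for each $x\in V(F)$, where $a_x$ is joined to $b_y$ whenever $x=y$ or $xy\in E(F)$. If $F$ is bipartite, then $\Lambda(F)$ is the prism $F\,\square\,K_2$, while $\Lambda(C_\ell)=M_\ell$ for odd $\ell$. An \emph{$L$-long subdivision} of a graph is obtained by replacing its edges by internally disjoint paths, each of length at least $L$. These lengths may differ and their parities are unrestricted.

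\begin{theorem}\label{thm:main}
For every positive integer $\Delta$, there exists $L$ such that if $F$ is an $L$-long subdivision of a graph with maximum degree at most $\Delta$, then, for all sufficiently large $n$,
\[\ex(n,\Lambda(F))\leq 2^{24}\sqrt{v(F)}\,n^{3/2}.\]
\end{theorem}

Any cycle of length at least $3L$ is an $L$-long subdivision of a triangle, so Theorem~\ref{thm:mobius} follows from the case $\Delta=2$.

Part of the proof resembles an idea from the work of Conlon and Lee~\cite{CL24} on dominating graphs. A \emph{reflection} copies one side of a separation onto the other. Sequences of reflections were used for graph norms in~\cite{CL17} and for extremal numbers by Janzer and Sudakov~\cite{JS24}. The observation in~\cite{CL24} is that when reflections alone get stuck, one may \emph{relocate} what has been built, that is, view it in a different position from which the construction can continue. We use no theorem from that paper and work with probability distributions in place of homomorphism densities. Starting from a random $4$-cycle with a marked edge $f$, we reflect in its two diagonals, once in each order. The result can be read as a ladder with three steps in which $f$ is no longer a rung. Each end of this ladder is distributed as though it were a single random step away from $f$, so either end can be relocated to the start of one and the same random walk. An entropy argument then reroutes the walk around $f$, closing a ladder of odd length.

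In Section~\ref{sec:squares}, we find a family of $4$-cycles on which this random walk is well behaved. Section~\ref{sec:link} shows that the walk can usually be rerouted and lengthened. We carry out the reflections and the relocation in Section~\ref{sec:twist}, where Theorem~\ref{thm:main} is proved, and end with some open problems. All logarithms are natural.

\section{Spread families of squares}\label{sec:squares}

Let $G$ be a bipartite graph with $m$ vertices and parts $A$ and $B$. A \emph{rung} is an edge of $G$, written $(a,b)$ with $a\in A$ and $b\in B$ and also regarded as a set of two vertices. A \emph{square} is an ordered pair of disjoint rungs $(a,b)$ and $(a',b')$ for which $ab'$ and $a'b$ are also edges. We write it as $(a,b,a',b')$ and call $\{a,a'\}$ and $\{b,b'\}$ its \emph{diagonals}. Let
\[P_A=\sum_{b\in B}\deg(b)(\deg(b)-1)~~\text{ and }~~P_B=\sum_{a\in A}\deg(a)(\deg(a)-1)\]
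count the ordered two-edge paths with ends in $A$ and in $B$, respectively, and set $P(G)=\max(P_A,P_B)$.

Suppose that $\cS$ is a nonempty family of squares which is \emph{symmetric}, meaning that $(g,f)\in\cS$ whenever $(f,g)\in\cS$. Write $d_\cS(f)$ for the number of $g$ with $(f,g)\in \cS$. The \emph{$\cS$-walk} is the random walk on the rungs with $d_\cS(f)>0$ whose transition probability $p(f,g)$ is $1/d_\cS(f)$ if $(f,g)\in\cS$ and $0$ otherwise. It is reversible with respect to $\pi(f)=d_\cS(f)/|\cS|$.

Given $\gamma>0$, put $\theta=m^{-\gamma}$. We call a rung $f$ \emph{free} if $\sum_{g\ni w}p(f,g)\leq\theta$ for every vertex $w$, so that one step from a free rung meets a given vertex set $Z$ with probability at most $|Z|\theta$. A nonempty symmetric family is \emph{$\gamma$-spread} if the rungs which are not free have $\pi$-measure at most $\theta$.

The obstacle to finding such a family is that some pairs of vertices may have very large codegree. We control these pairs with the following form of the embedding argument from~\cite{AKS03,F91}.

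\begin{lemma}\label{lem:embed}
Let $H$ be a bipartite graph with $h$ vertices and maximum degree $r\geq1$. If $G$ is an $H$-free bipartite graph and $S$ is a subset of one of its parts, then at most $h|S|^r$ vertices have $h$ or more neighbours in $S$.
\end{lemma}

\begin{proof}
Call an $r$-subset of $S$ poor if it has fewer than $h$ common neighbours. At most $h|S|^r$ vertices have a poor set in their neighbourhood. Suppose that some other vertex $y$ has at least $h$ neighbours in $S$ and embed one part of $H$ into $N(y)\cap S$. For each vertex in the other part of $H$, the images of its neighbours lie in an $r$-subset of $N(y)\cap S$ and so have at least $h$ common neighbours. The embedding can therefore be completed greedily, a contradiction.
\end{proof}

\begin{proposition}\label{prop:spread}
Let $H$ be a bipartite graph with $h$ vertices and maximum degree $r$, where $1\leq r\leq\Delta+1$, and let $\gamma=1/(4\Delta+10)$. For $n$ sufficiently large, every $H$-free graph with $n$ vertices and at least $2^{23}\sqrt{h}\,n^{3/2}$ edges has a bipartite subgraph $G$ on $m\geq n^{1/3}$ vertices which carries a $\gamma$-spread family of squares $\cS$ with $|\cS|\geq 10^4P(G)$.
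\end{proposition}

\begin{proof}
We begin with a regularisation in the style of Erd\H{o}s and Simonovits~\cite{ES70}. Put $K=2^{22}\sqrt h$ and pass to a bipartite subgraph with at least $Kn^{3/2}$ edges. Among its subgraphs, choose $G_1$, with $m$ vertices and $e_1$ edges, so as to maximise $e_1/m^{5/4}$. Then $m^2\geq e_1\geq Kn^{1/4}m^{5/4}$, which gives $m\geq n^{1/3}$ and $e_1\geq Km^{3/2}$.

Let $R=2^{12}$ and let $U$ be the set of vertices of $G_1$ with degree greater than $2Re_1/m$, so that $|U|\leq m/R$. Partition $V(G_1)$ into sets $V_1,\dots,V_R$ of size at most $2m/R$. Each edge meeting $U$ lies inside some $U\cup V_i$, so, by maximality, there are at most $R(3/R)^{5/4}e_1\leq e_1/2$ such edges. By K\H{o}nig's theorem, the other edges split into $\lfloor 2Re_1/m\rfloor$ matchings. Keeping the $d=\lceil K\sqrt m\rceil$ largest of these, we obtain a graph $G_2$ on the same $m$ vertices with maximum degree at most $d$ and
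\[e(G_2)\geq \frac{dm}{4R}\geq 256\sqrt h\,m^{3/2}.\]

Call a pair of distinct vertices \emph{heavy} if it has more than $m^{1/2-2\gamma}$ common neighbours in $G_2$ and let $S_x$ be the set of vertices forming a heavy pair with $x$. Put $s=\lceil 2hd/m^{1/2-2\gamma}\rceil=O(m^{2\gamma})$. Since $2\gamma(r+1)<1/2$, we have $s^{r+1}=o(\sqrt m)$. We claim that $|S_x|<s$ for every $x$. Otherwise, take $S\subseteq S_x$ of size $s$. There are more than $2hd$ edges between $S$ and $N(x)$, whereas Lemma~\ref{lem:embed} bounds their number by $hd+hs^{r+1}<2hd$.

For each vertex $x$, now delete those edges $xy$ for which $y$ has at least $h$ neighbours in $S_x$ in $G_2$. By Lemma~\ref{lem:embed}, at most $mhs^r=o(m^{3/2})$ edges are lost, so the remaining graph $G$ has $e\geq200\sqrt h\,m^{3/2}$ edges. Writing $P=P(G)$, convexity gives
\[P\geq e^2/m-e\geq 3\cdot10^4hm^2.\]
By convexity applied to the codegrees on the side attaining $P$, the number of squares in $G$ is at least $P^2/m^2-P\geq(3\cdot 10^4h-1)P$. Every path $bab'$ in $G$ extends to fewer than $h$ squares $(a,b,a',b')$ with $\{a,a'\}$ heavy, since $a'$ must be a neighbour of $b$ in $S_a$. The same holds with the parts exchanged, so at most $2hP$ squares have a heavy diagonal. Let $\cS$ consist of all the other squares. This family is symmetric and $|\cS|\geq10^4P$.

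Finally, given a rung $f$ and a vertex $w$, at most $m^{1/2-2\gamma}$ squares $(f,g)\in\cS$ have $w\in g$, because the fourth vertex is a common neighbour of a pair which is not heavy. Hence, every rung with $d_\cS(f)\geq m^{1/2-\gamma}$ is free. The remaining rungs have $\pi$-measure at most
\[\frac{dm\cdot m^{1/2-\gamma}}{|\cS|}\leq\frac{2^{23}\sqrt h\,m^{2-\gamma}}{3\cdot10^8hm^2}\leq m^{-\gamma},\]
so $\cS$ is $\gamma$-spread.
\end{proof}

\section{Linking rungs}\label{sec:link}

Throughout this section, $\cS$ is a $\gamma$-spread family in a bipartite graph $G$ with $m$ vertices and $X_0,X_1,\dots$ is the $\cS$-walk started from $\pi$.

A \emph{chain of length $k$} from $f$ to $g$ is a sequence of rungs $f=f_0,f_1,\dots,f_k=g$ in which every two consecutive terms form a square of $G$, not necessarily one from $\cS$. It is a \emph{ladder} if its rungs are pairwise disjoint. We say that $f$ and $g$ are \emph{$(k,q)$-linked} if, for every set $Z$ of at most $q$ vertices, there is a chain of length $k$ from $f$ to $g$ whose interior rungs $f_1,\dots,f_{k-1}$ are disjoint from each other and from $Z$. This relation is symmetric in $f$ and $g$.

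We will show that, for a suitable bounded $k$, the rungs $X_0$ and $X_k$ are usually linked. The point is to choose $k$ so that $X_k$ reveals little about the first half of the walk. This use of entropy increments is borrowed from the theory of random walks (see, for instance,~\cite{BDKY15,KV83}). We write $D(\mu\|\nu)=\sum_\omega\mu(\omega)\log(\mu(\omega)/\nu(\omega))$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information, and first record a standard estimate.

\begin{lemma}\label{lem:ratio}
Let $\mu$ and $\nu$ be probability distributions on a finite set with $D(\mu\|\nu)\leq D$ and let $\lambda>1$. Then the set of $\omega$ with $\mu(\omega)>\lambda\nu(\omega)$ has $\mu$-measure at most $(D+1)/\log\lambda$.
\end{lemma}

\begin{proof}
Let $\rho=\mu/\nu$ on the support of $\mu$. The negative part of $\log\rho$ is at most $1/\rho$ and $\EE_\mu[1/\rho]\leq1$. The positive part therefore has mean at most $D+1$, so the result follows from Markov's inequality.
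\end{proof}

\begin{lemma}\label{lem:link}
For all $\gamma,\varepsilon>0$, there exists $k_0$ such that the following holds for every positive integer $q$ and all $m$ sufficiently large in terms of $\gamma$, $\varepsilon$ and $q$. There is an integer $k$ with $4\leq k\leq k_0$ such that, with probability at least $1-\varepsilon$, the rungs $X_0$ and $X_k$ are $(k+2j,q)$-linked for every $0\leq j\leq q$.
\end{lemma}

\begin{proof}
Set $\eta=\varepsilon/7$, $J=\lceil5/(\gamma\eta)\rceil$, $k_0=2^{J+1}$ and $\lambda=m^{\gamma/2}$, noting that $\lambda\theta=o(1)$. Let $I_t=I(X_0;X_t)$. As there are at most $m^2$ rungs, $0\leq I_t\leq2\log m$. Summing $I_t-I_{2t}$ over $t=2,4,\dots,2^J$, we find one such $t$ with
\[D:=I_t-I_{2t}\leq\frac{2\log m}{J}.\]
Let $k=2t$. For $m$ large, we have $(D+1)/\log\lambda\leq\eta$.

Let $\mu$ be the distribution of $(X_0,X_1,\dots,X_t,X_k)$. Let $\nu$ be the distribution which agrees with $\mu$ on $(X_0,\dots,X_t)$ and on $(X_0,X_k)$, but under which $(X_1,\dots,X_t)$ and $X_k$ are conditionally independent given $X_0$. By the chain rule, the Markov property and stationarity,
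\begin{equation}\label{eq:entropy}
D(\mu\|\nu)=I(X_k;X_0,\dots,X_t)-I(X_k;X_0)=I_t-I_{2t}=D.
\end{equation}

We first claim that $X_0$ and $X_k$ are $(k,5q)$-linked with probability at least $1-3\eta$. For each pair $(f,g)$ which is not $(k,5q)$-linked, fix a set $Z(f,g)$ of at most $5q$ vertices witnessing this, and put $Z(f,g)=\emptyset$ for all other pairs. Let $\cE_1$ be the event that, for some $1\leq i\leq t$, the rung $X_{i-1}$ is free and $X_i$ meets $Z(X_0,X_k)$. Under $\nu$, conditioning on $X_0$ and $X_k$ fixes this set and leaves $X_1,\dots,X_t$ an ordinary $\cS$-walk from $X_0$. Thus, $\nu(\cE_1)\leq5qt\theta$ and, by~\eqref{eq:entropy} and Lemma~\ref{lem:ratio},
\[\mu(\cE_1)\leq\eta+5qt\lambda\theta=\eta+o(1).\]
By reversing time, the same bound holds for the event $\cE_2$ that, for some $t\leq i<k$, the rung $X_{i+1}$ is free and $X_i$ meets $Z(X_0,X_k)$. Moreover, outside an event of probability at most $(k+1)\theta+2k^2\theta=o(1)$, the rungs $X_0,\dots,X_k$ are free and pairwise disjoint. When this happens and $X_0$ and $X_k$ are not $(k,5q)$-linked, some interior rung must meet $Z(X_0,X_k)$, so $\cE_1$ or $\cE_2$ occurs. This proves the claim.

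To obtain longer chains, we will move back and forth between the possible values of $X_0$ and $X_1$ while keeping $X_k$ fixed. Write $\sigma$, $\sigma_0$ and $\sigma_1$ for the distributions of $(X_0,X_1,X_k)$, $(X_0,X_k)$ and $(X_1,X_k)$, respectively. Reversibility and the Markov property give
\begin{equation}\label{eq:back}
\sigma(f,f',g)=\sigma_1(f',g)\,p(f',f).
\end{equation}
Let $\mathcal T$ be the set of triples $(f,f',g)$ in the support of $\sigma$ such that $f$ and $f'$ are free, $f$ and $g$ are $(k,5q)$-linked and
\begin{equation}\label{eq:forward}
\sigma(f,f',g)\leq\lambda\,\sigma_0(f,g)\,p(f,f').
\end{equation}
The distributions $\sigma(f,f',g)$ and $\sigma_0(f,g)p(f,f')$ are corresponding marginals of $\mu$ and $\nu$, so their relative entropy is at most $D$. Hence,~\eqref{eq:forward} fails with probability at most $\eta$ and $\sigma(\mathcal T)\geq1-4\eta-2\theta\geq1-5\eta$.

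We now prune $\mathcal T$. Whenever there is a pair $(f,g)$ for which the remaining triples $(f,\cdot,g)$ have positive total mass less than $\eta\sigma_0(f,g)$, we delete all of them. We do the same whenever the remaining triples $(\cdot,f',g)$ have positive total mass less than $\eta\sigma_1(f',g)$. Each pair causes at most one deletion of each kind, so the final set $\mathcal T'$ has mass at least $1-7\eta=1-\varepsilon$.

Suppose that $(f,f',g)\in\mathcal T'$ and $W$ is a set of at most $5q$ vertices. By~\eqref{eq:forward} and the freeness of $f$, the triples $(f,\cdot,g)\in\mathcal T'$ whose second entry meets $W$ have mass at most $5q\lambda\theta\,\sigma_0(f,g)<\eta\sigma_0(f,g)$. We may therefore replace $f'$ by a rung disjoint from $W$ without leaving $\mathcal T'$. By~\eqref{eq:back} and the freeness of $f'$, the same is true of $f$.

Now let $(f,f',g)\in\mathcal T'$, $0\leq j\leq q$ and $|Z|\leq q$. Replacing the second and first entries alternately, we obtain a chain $f=f_0,f_1',f_1,\dots,f_j',f_j$ in which the $2j$ new rungs are disjoint from each other and from $Z$. Together with $Z$, they cover at most $5q$ vertices. Since $f_j$ and $g$ are $(k,5q)$-linked, we can continue to $g$ in $k$ further steps with interior avoiding all of these vertices. Thus, $f$ and $g$ are $(k+2j,q)$-linked, as required.
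\end{proof}

\section{Twisting a ladder}\label{sec:twist}

Lemma~\ref{lem:link} has no control over parity, so it cannot by itself produce a M\"obius ladder. The missing ingredient is a short ladder of odd length whose ends both look like random steps from a common rung.

We build it from two reflections. Given $(a,b,a',b')\in\cS$, the \emph{$A$-reflection} keeps $a$, $b$ and $b'$ and replaces $a'$ by a uniformly random vertex $a''$ with $(a,b,a'',b')\in\cS$. The \emph{$B$-reflection} keeps $a$, $b$ and $a'$ and resamples $b'$ in the same way. Each takes a conditionally independent copy of one vertex across a diagonal, which is the probabilistic form of a Cauchy--Schwarz step, and each preserves the uniform distribution on $\cS$.

\begin{lemma}\label{lem:twist}
Let $\cS$ be a nonempty symmetric family of squares in $G$ with $|\cS|\geq10^4P(G)$. Then there is a random tuple of rungs $\tau=(f,f^*,g_0,g_1,g_2,g_3)$ such that
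\begin{enumerate}
\item[(i)] each of $(f,f^*)$, $(f,g_0)$ and $(f,g_3)$ is uniformly distributed on $\cS$;
\item[(ii)] $g_1\cup g_2=f\cup f^*$;
\item[(iii)] $g_0,g_1,g_2,g_3$ is a ladder with probability at least $1-10^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $(a,b,a',b')\in\cS$ uniformly at random. Apply the two reflections to it in both orders, using fresh randomness each time:
\begin{align*}
(a,b,a',b')&\xrightarrow{\ B\ }(a,b,a',b_0)\xrightarrow{\ A\ }(a,b,a_0,b_0),\\
(a,b,a',b')&\xrightarrow{\ A\ }(a,b,a_3,b')\xrightarrow{\ B\ }(a,b,a_3,b_3).
\end{align*}
All five squares shown are uniformly distributed on $\cS$. Hence, (i) and (ii) hold with
\[f=(a,b),\quad f^*=(a',b'),\quad g_0=(a_0,b_0),\quad g_1=(a',b),\quad g_2=(a,b'),\quad g_3=(a_3,b_3).\]
These squares contain the edges $a_0b$ and $a'b_0$ between $g_0$ and $g_1$, the edges $a'b'$ and $ab$ between $g_1$ and $g_2$ and the edges $ab_3$ and $a_3b'$ between $g_2$ and $g_3$. Since $a\notin\{a',a_0,a_3\}$ and $b\notin\{b',b_0,b_3\}$, we have a ladder unless two of $a',a_0,a_3$ or two of $b',b_0,b_3$ coincide.

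Let $N$ be the number of options available when either reflection is applied to a uniformly random member of $\cS$. The three vertices which are kept form a two-edge path, and each such path contributes at most $1/|\cS|$ to $\EE[1/N]$. Thus, $\EE[1/N]\leq P(G)/|\cS|\leq10^{-4}$. Conditioning on the initial square shows that each of the events $b_0=b'$ and $a_3=a'$ has probability at most $10^{-4}$. Conditioned on all the other vertices, $a_0$ is uniform among its options, and the same holds for $b_3$. Each of the events $a_0\in\{a',a_3\}$ and $b_3\in\{b',b_0\}$ therefore has probability at most $2\cdot10^{-4}$, which gives (iii).
\end{proof}

When (iii) holds, $f,g_0,g_1,g_2,g_3,f$ is a closed chain of length five, but it is degenerate, because $f$ meets both $g_1$ and $g_2$. This is where we relocate. By (i), a single walk from $f$ can be regarded either as a stationary walk from $g_0$ or as one from $g_3$, and Lemma~\ref{lem:link} applies in both positions. The chains it supplies may be taken to avoid $f$ and each other.

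\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=1/(4\Delta+10)$, let $k_0$ be given by Lemma~\ref{lem:link} with $\varepsilon=10^{-3}$ and set $L=4k_0+3$. Let $F$ be an $L$-long subdivision of a graph $F_0$ with maximum degree at most $\Delta$ and put $q=2v(F)$. Then $\Lambda(F)$ has $q$ vertices and maximum degree at most $\Delta+1$. To find a copy of it, it suffices to assign pairwise disjoint rungs to the vertices of $F$ so that the rungs at the ends of each edge form a square.

Suppose that $n$ is large and some $\Lambda(F)$-free graph on $n$ vertices has more than $2^{24}\sqrt{v(F)}\,n^{3/2}$ edges. Take $G$ and $\cS$ from Proposition~\ref{prop:spread}, $k$ from Lemma~\ref{lem:link} and $\tau=(f,f^*,g_0,g_1,g_2,g_3)$ from Lemma~\ref{lem:twist}. We call two rungs \emph{well linked} if they are $(k+2j,q)$-linked for all $0\leq j\leq q$.

Run an $\cS$-walk $Y_1=f,Y_2,\dots,Y_k$ which, given $f$, is independent of $\tau$. By Lemma~\ref{lem:twist}(i) and the symmetry of $\cS$, both $(g_0,Y_1,\dots,Y_k)$ and $(g_3,Y_1,\dots,Y_k)$ are distributed as $(X_0,\dots,X_k)$. Let $\cE$ be the event that $g_0,g_1,g_2,g_3$ is a ladder, that $Y_1$, $Y_2$ and $Y_{k-1}$ are free and that both $g_0$ and $g_3$ are well linked to $Y_k$. It fails with probability at most $3\cdot10^{-3}+3\theta\leq1/100$. We may therefore fix a rung $y$, necessarily free, such that $\cE$ has probability at least $99/100$ given $Y_2=y$. From now on, all probabilities are conditioned on $Y_2=y$. Then $\tau$ is independent of $(Y_3,\dots,Y_k)$, the rung $f$ has distribution $p(y,\cdot)$ and, given $f$, each of $f^*$, $g_0$ and $g_3$ has distribution $p(f,\cdot)$.

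Call a value of $\tau$ \emph{usable} if the probability of $\cE$ given this value is at least $3/4$. By Markov's inequality, $\tau$ is usable with probability at least $24/25$. In a usable tuple, $f$ is free and $g_0,g_1,g_2,g_3$ is a ladder. We refer to its rungs $g_0$ and $g_3$ as \emph{terminals}. For every set $Z$ of at most $q$ vertices, we claim that
\begin{enumerate}
\item[(a)] there is a usable tuple all of whose rungs avoid $Z$;
\item[(b)] any two terminals, from the same or different usable tuples, are well linked to a common rung which avoids $Z$.
\end{enumerate}
For (a), the probability that $f$ is free and one of $f,f^*,g_0,g_3$ meets $Z$ is at most $4q\theta<24/25$, and $g_1$ and $g_2$ contain no further vertices, by Lemma~\ref{lem:twist}(ii). For (b), fix the two terminals. Since $(Y_{k-1},Y_k)$ is independent of $\tau$, the definition of usability implies that, with probability at least $1/2$, the rung $Y_{k-1}$ is free and both terminals are well linked to $Y_k$. On the other hand, the probability that $Y_{k-1}$ is free and $Y_k$ meets $Z$ is at most $q\theta<1/2$. Some value of $Y_k$ is therefore as required.

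We now assign rungs to the vertices of $F$ in stages, always taking $Z$ to be the union of the rungs assigned so far, so that $|Z|\leq q$. Observe that if the ends of a path in $F$ of even length $\ell\geq2k$ have been assigned terminals and its interior is unassigned, then the path can be completed. Indeed, (b) gives a new rung $z$ which is well linked to both terminals. We join $z$ to one of them by a chain of length $k$ and then to the other by a chain of length $\ell-k=k+2j$, each time with interior avoiding all previously assigned rungs.

First, use (a) to assign disjoint terminals to the vertices of $F_0$. Then consider in turn the paths which replace the edges of $F_0$. Those of even length can be completed at once. For a path of odd length $\ell\geq4k+3$, use (a) to find a new usable tuple and assign its ladder $g_0,g_1,g_2,g_3$ to the vertices at distance $2k,2k+1,2k+2,2k+3$ from one end of the path. What remains is two paths between terminals, of even lengths $2k$ and $\ell-2k-3\geq2k$, and these can again be completed. At the end, we have a copy of $\Lambda(F)$ in $G$, a contradiction.
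\end{proof}

\section{Concluding remarks}

{\bf Short M\"obius ladders.} The value of $\ell_0$ given by our proof is very large, since the pigeonhole argument in Lemma~\ref{lem:link} doubles the length of the walk at each attempt. Some lower bound on $\ell$ is necessary, as $\ex(n,M_3)=\Theta(n^{5/3})$ by Brown's construction~\cite{B66}. We do not know whether $\ell_0=5$ suffices. The first undecided graph, $M_5$, is $K_{5,5}$ with a Hamilton cycle removed.

\vspace{3mm}
\noindent
{\bf The constant.} Theorem~\ref{thm:main} gives $\ex(n,M_\ell)\leq2^{24}\sqrt\ell\,n^{3/2}$ for large odd $\ell$ and $n$ large in terms of $\ell$. The factor $\sqrt\ell$ is needed only in Proposition~\ref{prop:spread}, to discard the squares with a heavy diagonal. Can it be replaced by an absolute constant?

\vspace{3mm}
\noindent
{\bf Other networks of ladders.} For which $F$ is $\ex(n,\Lambda(F))=O(n^{3/2})$? The probabilistic deletion method shows that every subgraph $F'$ of such a graph must have $e(F')\leq\frac32(v(F')-1)$, while the triangle shows that this condition is not sufficient. Planar graphs of large girth would be a natural next case. Our argument does not reach them, because the interior rungs of the chains we build need not be terminals and so cannot serve as the ends of later chains.

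\end{document}
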